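\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nt}{{\sim}}
\newcommand{\wdt}{\mathit{wd}}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\Block}{\textsc{Block}}

\begin{document}

\title{A Non-Definability Theorem for Boolean Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boolean grammars extend context-free grammars with conjunction and negation, and their
meaning is the least fixed point of a non-monotonic function. We prove that some one-letter
language is recognized by a deterministic multitape Turing machine in time $O(n\log^8 n)$
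and space $o(n)$, but is not generated by any Boolean grammar. In fact, every Boolean grammar
misclassifies asymptotically half of the words. This answers, for multitape machines, Okhotin's
question whether some language of quadratic time and linear space lies beyond Boolean grammars.
For one-tape machines we come within an iterated logarithm of quadratic time. The proof rests on
a parsing algorithm for one-letter grammars that runs in near-linear time and sublinear space
simultaneously. The result also covers the finite levels of the more general systems admitted
by the fixed point theorem of \'Esik and Rondogiannis.
\end{abstract}

\section{Introduction}
A recursive definition that uses negation gives rise to a non-monotonic function, so the
Knaster-Tarski theorem does not assign it a meaning. \'Esik and Rondogiannis~\cite{ER15},
abstracting from the infinite-valued semantics of logic programs~\cite{RW05}, showed that a
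least fixed point still exists if the function is monotonic at each level of a stratified lattice.
They proposed weighted languages with Boolean operations as a further application, and
in~\cite{ER14} they applied the theory to {\em Boolean grammars}. These grammars were introduced
by Okhotin~\cite{Okh04} and given a well-founded semantics in~\cite{KNR09}. They are context-free
grammars whose rules may use conjunction and negation. Without negation one obtains the
{\em conjunctive grammars}~\cite{Okh01}.

Once such definitions have a meaning, the basic question is what they can and cannot define.
The negative half of this question has proved difficult. There is no pumping lemma, even for
conjunctive grammars, and the known way of excluding a language is to show that it needs more
time or space than a parser~\cite{Okh13,Mak22}. Boolean grammars can be parsed in the time of matrix
multiplication~\cite{Okh14} and, by another algorithm, in linear space~\cite{Okh04}. The first of
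Okhotin's nine open problems~\cite{Okh07} asks for an example inside both bounds:
\begin{quote}
Is there a language that is recognized by a deterministic linear bounded automaton in time
$O(n^2)$, but is not generated by any Boolean grammar?
\end{quote}

The obstacle to a diagonal construction is space. Over a one-letter alphabet, parsing takes
near-linear time~\cite{ORe12}, but the parser stores a table with a bit for each nonterminal and
each length. A single machine with linear space cannot hold this table for all grammars.
The simulation of Williams~\cite{Wil25} avoids the table, at the price of exponential time.

The purpose of this paper is to remove this obstacle. We use the fact that concatenation is
a disjunction over the ways of splitting a word, so that only the first successful split
matters. We divide the lengths recursively into halves, and charge every successful concatenation
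to the one division across which it is first witnessed. A division that receives few charges
can be bridged by a short table. Across a division that receives many, we recompute what is
needed. The total charge is linear, and this limits how many recomputations can be pending at
the same moment.

Our contributions are the following:
\begin{itemize}
\item We show that every one-letter language generated by a Boolean grammar can be recognized
      in time $O(n\log^8 n)$ and space $O(n/\log^* n)$ simultaneously
      (Corollary~\ref{cor-parse}).

\item We construct a language of time $O(n\log^8 n)$ and space $o(n)$ that is uncorrelated with
      every language generated by a Boolean grammar (Theorem~\ref{thm-main}). This answers
      the above question affirmatively for multitape machines.

\item We show that both results persist when conjunction and negation are replaced by arbitrary
      connectives allowed in~\cite{ER15}, provided that languages are read off at a finite
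      level of the least fixed point.
\end{itemize}
Two limitations should be stated. Our language is obtained by diagonalization, and the method
does not decide the status of simply described languages. Also, if a linear bounded automaton is
required to have one tape and one head, our time bound exceeds $n^2$ by an iterated logarithm
(Proposition~\ref{prop-onetape}), so the question remains open under that reading.

The paper is organized as follows. Section~\ref{sec-overview} reviews the semantics.
Section~\ref{sec-rec} reduces one-letter fixed points to recurrences over a finite set, and
Section~\ref{sec-structure} studies the structure of these recurrences.
Section~\ref{sec-eval} presents the evaluation algorithm, and Section~\ref{sec-main} derives
the non-definability theorem. Section~\ref{sec-related} discusses related work and
Section~\ref{sec-concl} lists open questions.

Unless stated otherwise, machines are deterministic multitape Turing machines, and space refers
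to their work tapes. Logarithms are binary, $\log^{(r)}$ is the $r$-fold logarithm, and $\log^* n$ is
the number of logarithms needed to bring $n$ to at most $1$.

\section{An Overview of the Fixed Point Semantics}\label{sec-overview}
We recall what we need from~\cite{RW05,ER15}. The set $V$ of truth values is the chain
$$F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0,$$
where $\alpha$ ranges over the countable ordinals. The {\em order} of $F_\alpha$ and $T_\alpha$ is
$\alpha$, and that of $0$ is larger than every ordinal. Conjunction is minimum and disjunction is
supremum. Negation is given by $\nt F_\alpha=T_{\alpha+1}$, $\nt T_\alpha=F_{\alpha+1}$ and $\nt 0=0$.

For $x,y\in V$ we write $x\sqsubseteq_\alpha y$ if $x=y$, or both have order greater than $\alpha$, or both
have order at least $\alpha$ and moreover $x=F_\alpha$ or $y=T_\alpha$. This preorder is extended
coordinatewise to every power $V^X$. Its equivalence is denoted by $=_\alpha$ and its strict part by
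$\sqsubset_\alpha$. Thus $=_\alpha$ identifies exactly the values of order greater than $\alpha$, and
$x\sqsubseteq_\alpha y$ implies $x=_\beta y$ for all $\beta<\alpha$. The partial order $\sqsubseteq$ on $V^X$ is
defined by $x\sqsubseteq y$ iff $x=y$ or $x\sqsubset_\alpha y$ for some $\alpha$.

We call a function between powers of $V$ {\em admissible} if it preserves every $\sqsubseteq_\alpha$,
that is, if it is $\alpha$-monotonic for all $\alpha$ in the terminology of~\cite{ER15}. It then also
preserves every $=_\alpha$. Projections, constants, minimum and negation are admissible, and
admissibility is preserved by composition, tupling and suprema~\cite[Section 7]{ER15}.

\begin{theorem}[{\cite[Theorem 6.6]{ER15}}]\label{thm-ER}
Every admissible $f:V^X\to V^X$ has a fixed point $\mu f$ such that $\mu f\sqsubseteq z$ whenever
$f(z)\sqsubseteq z$.
\end{theorem}

\begin{definition}
A {\em system} $G$ over an alphabet $\Sigma$ consists of a finite set $N$ of nonterminals and, for
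each $A\in N$, one equation of one of the forms
$$A=c,\qquad A=B\cdot C,\qquad A=\varphi(B_1,\ldots,B_d).$$
Here $c\in\Sigma\cup\{\varepsilon\}$, the symbols $B,C,B_i$ are nonterminals, and $\varphi:V^d\to V$ is
admissible. The system is a {\em Boolean grammar} if every $\varphi$ is a disjunction of conjunctions of
arguments and negated arguments.
\end{definition}

A grammar with rules $A\to\gamma_1\,\&\cdots\&\,\gamma_i\,\&\,\neg\gamma_{i+1}\,\&\cdots\&\,\neg\gamma_j$
takes this form after we introduce nonterminals for the terminals, the empty word and the suffixes of
the strings $\gamma_1,\ldots,\gamma_j$.

A system determines an operator $T_G$ on $V^{N\times\Sigma^*}$. For an equation of the first form,
$T_G(I)(A,w)$ is $T_0$ if $w=c$ and $F_0$ otherwise. For the other two forms it is, respectively,
$$\bigvee_{w=w_1w_2}\min\{I(B,w_1),I(C,w_2)\}\qquad\mbox{and}\qquad\varphi(I(B_1,w),\ldots,I(B_d,w)).$$
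This operator is admissible, and the meaning of $G$ is $M_G=\mu T_G$.

If $G$ is a Boolean grammar, then $T_G$ is the immediate consequence operator of a countable
propositional normal program $\Pi_G$ whose atoms are the pairs $(A,w)$. By~\cite[Theorem 7.6]{RW05},
collapsing all $T_\alpha$ to {\em true} and all $F_\alpha$ to {\em false} turns $M_G$ into the
well-founded model of $\Pi_G$. The language {\em generated} by a nonterminal $A$ is
$\{w: M_G(A,w)>0\}$.

\begin{example}
Consider the equations $A=a$, $B=A\cdot S$ and $S=\nt B$. The values of $S$ on
$\varepsilon,a,a^2,a^3,\ldots$ are $T_1,F_2,T_3,F_4,\ldots$, so $S$ generates the words of even length.
One-letter grammars can do much more than this. Even without negation they generate
$\{a^{4^n}:n\geq 0\}$~\cite{Jez08}, and sets of lengths that are EXPTIME-complete when written in
binary~\cite{JO11}.
\end{example}

\begin{definition}
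A language is {\em definable} if it is generated by a nonterminal of a Boolean grammar, or if it
equals $\{w:M_G(A,w)=\tau\}$ for an arbitrary system $G$, a nonterminal $A$ and a truth value $\tau$ of
finite order.
\end{definition}

\section{From Least Fixed Points to Recurrences}\label{sec-rec}
In this section we show that, on the powers of one letter, a definable language is governed by
a finite rule. The later sections use nothing else about the semantics.

\begin{definition}
A {\em recurrence} is a finite nonempty set $Q$ of states with a function $\delta:2^{Q\times Q}\to Q$.
It defines states $q_m$ and sets $R_m$, for $m\geq 1$, by
$$R_m=\{(q_i,q_j): i,j\geq 1,\ i+j=m\},\qquad q_m=\delta(R_m).$$
A set of positive integers is {\em recurrent} if it equals $\{m:q_m\in F\}$ for some recurrence and some
$F\subseteq Q$.
\end{definition}

Observe that $R_m$ is empty exactly when $m=1$. We need two consequences of Theorem~\ref{thm-ER}.

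\begin{lemma}\label{lem-compare}
Let $f:V^X\to V^X$ be admissible. If $f(y)\sqsubseteq_\beta y$, and $y=_\gamma\mu f$ for all $\gamma<\beta$,
then $\mu f\sqsubseteq_\beta y$.
\end{lemma}
\begin{proof}
Obtain $z$ from $y$ by replacing every value of order greater than $\beta$ with $T_{\beta+1}$. Then
$z=_\beta y$, so $f(z)\sqsubseteq_\beta z$. We claim that $f(z)\sqsubseteq z$. This is clear if
$f(z)\sqsubset_\beta z$. If $f(z)=_\beta z$, then at each coordinate where they differ, $z$ has the value
$T_{\beta+1}$ and $f(z)$ has another value of order at least $\beta+1$. So either $f(z)=z$ or
$f(z)\sqsubset_{\beta+1}z$, and the claim follows.

Theorem~\ref{thm-ER} now gives $\mu f\sqsubseteq z$. Since $\mu f=_\gamma z$ for all $\gamma<\beta$, we get
$\mu f\sqsubseteq_\beta z=_\beta y$.
\end{proof}

For a system $G$ and a word $w$, let $M_w\in V^N$ be the vector $(M_G(A,w))_{A\in N}$. For $x\in V^N$,
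let $M_G[w:=x]$ be $M_G$ with this vector replaced by $x$. Let $g_w(x)$ be the vector of values
of $T_G(M_G[w:=x])$ at $w$. The function $g_w$ is admissible.

\begin{lemma}\label{lem-local}
For all words $w,w'$ the following hold:
\begin{enumerate}
\item[(a)] $M_w=\mu g_w$.
\item[(b)] If $g_w(x)=_\alpha g_{w'}(x)$ for all $x$, then $M_w=_\alpha M_{w'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $M_w$ is a fixed point of $g_w$, so $\mu g_w\sqsubseteq M_w$. Suppose that
$\mu g_w\sqsubset_\beta M_w$, and let $y=M_G[w:=\mu g_w]$. Then $y\sqsubset_\beta M_G$. At $w$, the
interpretations $T_G(y)$ and $y$ are equal. At every other word, $y$ equals $M_G$, and
$T_G(y)\sqsubseteq_\beta T_G(M_G)=M_G$. Hence $T_G(y)\sqsubseteq_\beta y$, and Lemma~\ref{lem-compare} gives
$M_G\sqsubseteq_\beta y$, a contradiction. This proves (a).

For (b) we show $M_w=_\beta M_{w'}$ by induction on $\beta\leq\alpha$. We have
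$g_w(M_{w'})=_\beta g_{w'}(M_{w'})=M_{w'}$. By (a), Lemma~\ref{lem-compare} and the induction hypothesis,
$M_w\sqsubseteq_\beta M_{w'}$. The converse follows by symmetry.
\end{proof}

\begin{proposition}\label{prop-rec}
If $K$ is definable and $a$ is a letter, then $\{m\geq 1:a^m\in K\}$ is recurrent.
\end{proposition}
\begin{proof}
It suffices to assign to each $m\geq1$ an element $q_m$ of a finite set, so that $q_m$ determines whether
$a^m\in K$, and $R_m=R_{m'}$ implies $q_m=q_{m'}$. We can then put $\delta(R_m)=q_m$ and extend $\delta$
arbitrarily.

Suppose first that $K=\{w:M_G(A,w)=\tau\}$, where $\tau$ has finite order $\alpha$. Let $q_m$ be the
$=_\alpha$-class of $M_{a^m}$. There are finitely many such classes. A coordinate of $g_{a^m}(x)$ given by
an equation of the first form depends only on whether $m=1$, and one given by an equation of the third
form does not depend on $m$. For an equation with right side $B\cdot C$, the coordinate is the maximum of
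$\min\{M_G(B,\varepsilon),x_C\}$, $\min\{x_B,M_G(C,\varepsilon)\}$ and
$$\bigvee_{i,j\geq 1,\ i+j=m}\min\{M_G(B,a^i),M_G(C,a^j)\}.$$
Minimum and supremum preserve $=_\alpha$, so the class of the last value is determined by $R_m$.
Lemma~\ref{lem-local}(b) shows that $R_m$ determines $q_m$.

Suppose now that $K$ is generated by a Boolean grammar $G$. Let $q_m$ be the three-valued collapse of
$M_{a^m}$. We use the splitting theorem for the well-founded semantics~\cite{VGD06}. It says that if every
rule with head in a set $Y$ of atoms has its body atoms in $Y$, then the well-founded model on $Y$ is that
of these rules. On the remaining atoms it is the well-founded model of the other rules, with the atoms
of $Y$ replaced by their truth values.

Apply this to $\Pi_G$ with $Y=N\times\{a^i:i\leq m\}$, and then to the rules so selected with
$Y=N\times\{a^i:i<m\}$. We find that $q_m$ is the well-founded model of a finite program on the atoms
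$(A,a^m)$. After renaming these atoms to $A$, the program depends on $m$ only through whether $m=1$,
and through the rules with constant bodies contributed by the splits into two nonempty words. As a set of
rules, it is therefore determined by $R_m$.
\end{proof}

\begin{remark}
For the original definitions of conjunctive and Boolean grammars, the proposition is also immediate from the
binary normal forms of~\cite{Okh01,Okh04,KNR09}. In such a normal form, the status of a word of length at
least two is a function of the pairs of statuses of its splits into nonempty words. Our results thus
hold for each of those definitions.
\end{remark}

\section{The Structure of Recurrences}\label{sec-structure}
In this section and the next we fix a recurrence $(Q,\delta)$ and an integer $k\geq\max\{2,|Q|^2\}$.
The constants in $O(\cdot)$ are absolute. The notation $O_k(\cdot)$ allows a factor bounded by a tower of
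exponentials in $k$ whose height is an absolute constant. The machines we describe receive $\delta$ and $k$
as input.

Intervals are sets of consecutive integers. An {\em array} over an interval holds, for each positive index,
a state or a set of pairs of states, in $k$ bits. We write $q_J$ for the array $(q_m)_{m\in J}$. Define
\begin{align*}
R_m^x&=\{(q_i,q_j):1\leq i,j<x,\ i+j=m\},\\
C_m(I)&=\{(q_i,q_{m-i}),(q_{m-i},q_i): i\in I\},\qquad\mbox{for } I\subseteq[1,m).
\end{align*}
The set $R_m^x$ grows with $x$, and $R_m^m=R_m$. We write $R_J^x$ for the array $(R_m^x)_{m\in J}$.

\begin{lemma}\label{lem-identity}
If $1\leq x\leq y\leq m<2x$, then $R_m^y=R_m^x\cup C_m([x,y))$.
\end{lemma}
\begin{proof}
If $i+j=m$ and $i,j<y$, then either both are less than $x$ or one lies in $[x,y)$.
Conversely, if $i\in[x,y)$, then $1\leq m-i<x\leq y$.
\end{proof}

\subsection{Operations on Arrays}
The next lemma is the on-line convolution method of Fischer and Stockmeyer~\cite{FS74}, which was applied to
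grammars in~\cite{ORe12}. We include a proof because we need to control its space.

\begin{lemma}\label{lem-ops}
Let $\ell\geq2$ be a power of two. Each of the following can be done in time $O_k(\ell\log^7\ell)$ and space
$O(k\ell)+O_k(1)$:
\begin{enumerate}
\item[(a)] Given $q_I$ and $q_{I'}$, where $|I|,|I'|\leq\ell$, compute for all $m\in I+I'$ the set
      $\{(q_i,q_j):i\in I,\ j\in I',\ i+j=m\}$.
\item[(b)] Given $q_{[1,\ell)}$ and $R_J^x$, where $J=[x,x+\ell)$ and $x\geq\ell$, compute $q_J$.
\item[(c)] Compute $q_{[1,\ell)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Task (a) consists of at most $k$ Boolean convolutions of bit vectors of length $\ell$, one for each pair
of states. To compute one, cut both vectors into pieces of length $p=\lceil\ell/\log^3\ell\rceil$. The
convolution of two pieces can be read off the product of two integers of $O(p\log(p+1))$ bits, obtained by
padding each entry with zeros. Integers of $t$ bits are multiplied in time
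$O(t\log t\log\log t)$~\cite{SS71}. So one pair of pieces takes time $O(\ell)$, and hence space $O(\ell)$.
There are $O(\log^6\ell)$ pairs, and we reuse the space. Thus (a) takes time $O_k(\ell\log^6\ell)$.

For (b) we work recursively inside the given array. An interval $\{x\}$ of length one holds $R_x^x=R_x$, to
which we apply $\delta$. For a longer interval, we first solve its left half $I$. We then use (a) to add
$C_m(I)$ to each entry $m$ of the right half. The second factors have indices less than the length of the
interval. By Lemma~\ref{lem-identity}, the right half now holds the input for its own recursive call,
which we make. A call on an interval of length $\ell'$ visits only that interval and the first $\ell'$
entries of $q_{[1,\ell)}$. Its time therefore satisfies $T(\ell')\leq 2T(\ell'/2)+O_k(\ell'\log^6\ell')$,
and all calls to (a) share one work area.

For (c), start with $q_1=\delta(\emptyset)$. For $x=2,4,\ldots,\ell/2$, compute $R^x_{[x,2x)}$ from
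$q_{[1,x)}$ by (a), and then $q_{[x,2x)}$ by (b).
\end{proof}

\subsection{Light and Heavy Intervals}\label{sec-light}
Put $s=k^2$ and $h=2^{k^7}$, and let $n\geq ksh$. Let $b$ be the least power of two with $shb>n$, and put
$L=hb$. Then
\begin{equation}\label{eq-param}
b>k\qquad\mbox{and}\qquad n<sL\leq 2n.
\end{equation}
We cut $[0,sL)$ into $s$ {\em segments} of length $L$, and each segment into $h$ {\em blocks} of length $b$.
The array $q_{[1,L)}$ of the first segment is called the {\em prefix}.

Repeated halving turns every other segment into a binary tree of intervals, called {\em nodes}, whose
leaves are its blocks. For an inner node $v=[x,z)$ with midpoint $y$, we write $v_0=[x,y)$ and $v_1=[y,z)$.
If $m\in v_1$, then $m-x<L\leq x$, so Lemma~\ref{lem-identity} gives
\begin{equation}\label{eq-cross}
R_m^y=R_m^x\cup\bigcup_{I}C_m(I),
\end{equation}
where $I$ ranges over the blocks of $v_0$. Each $C_m(I)$ here can be computed from $q_I$ and the prefix.

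\begin{definition}
For an inner node $v=[x,z)$ with midpoint $y$, let
$$\Delta_v=\{(m,\pi):m\in v_1,\ \pi\in R_m^y\setminus R_m^x\}.$$
The node is {\em light} if $|\Delta_v|\leq|v|/k^3$, and {\em heavy} otherwise.
\end{definition}

Informally, $\Delta_v$ is the information that the left half of $v$ adds to what the right half already
receives from smaller indices. For a light node it can be stored compactly.

\begin{lemma}\label{lem-table}
A subset of $v_1\times(Q\times Q)$ with at most $|v|/k^3$ elements can be stored in $2|v|/k$ bits. It can be
encoded and decoded in time $O_k(|v|)$ and space $O(k|v|)$.
\end{lemma}
\begin{proof}
Write the subset as a vector of $k|v|/2$ bits and cut it into chunks of $k^2$ bits. For each chunk, write one
bit saying whether it is nonzero, followed by the chunk if it is. Since $|v|\geq 2k$, there are at most
$|v|/k$ chunks. The nonzero ones take at most $k^2\cdot|v|/k^3$ bits.
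\end{proof}

At a light node our algorithm will work in one half at a time. At a heavy node it will have work pending in
both halves. This motivates the following quantity.

\begin{definition}
The {\em width} of a block is $1$. The width of an inner node $v$ is
$$\wdt(v)=\begin{cases}\max\{\wdt(v_0),\wdt(v_1)\}&\mbox{if $v$ is light,}\\
\wdt(v_0)+\wdt(v_1)&\mbox{if $v$ is heavy.}\end{cases}$$
\end{definition}

A segment all of whose inner nodes were heavy would have width $h$. The next lemma, which is the heart of the
proof, shows that the width is always much smaller.

\begin{lemma}\label{lem-width}
Every segment other than the first has width at most $h/k^2$.
\end{lemma}
\begin{proof}
Fix an index $m$ in the segment. The nodes $u$ with $m\in u_1$ lie on one branch of the tree, and their
left halves are pairwise disjoint intervals $[x,y)$. Since $R_m^x$ grows with $x$, the corresponding sets
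$R_m^y\setminus R_m^x$ are pairwise disjoint subsets of $Q\times Q$. Summing over $m$, we get
$\sum_u|\Delta_u|\leq kL$, where $u$ ranges over the inner nodes of the segment. Consequently
\begin{equation}\label{eq-heavy}
\sum_{u\text{ heavy}}|u|/b\ \leq\ k^3\cdot kL/b\ =\ k^4h.
\end{equation}

Let $W(v)$ be the sum of $|u|/b$ over the heavy nodes $u\subseteq v$. We show by induction that
$$\wdt(v)\log\wdt(v)\leq W(v).$$
This is trivial for a block, and for a light node it is inherited from a child of larger width. Let $v$ be
heavy, with children of widths $w_0$ and $w_1$. By convexity of $t\log t$,
$$(w_0+w_1)\log(w_0+w_1)\leq w_0\log w_0+w_1\log w_1+(w_0+w_1).$$
The width of a node is at most its number of blocks, so $w_0+w_1\leq|v|/b$. The right side is therefore at
most $W(v_0)+W(v_1)+|v|/b=W(v)$.

Suppose that the segment has width $w>h/k^2$. Then $\log w>k^7-2\log k\geq k^6$, so $w\log w>k^4h$.
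This contradicts~(\ref{eq-heavy}).
\end{proof}

\section{The Evaluation Theorem}\label{sec-eval}
We keep the notation of Subsection~\ref{sec-light}. The algorithm computes the prefix once and keeps it.
Every other block is recomputed whenever it is needed.

A {\em source} for a node $v=[x,z)$ is a procedure that, given a block $J\subseteq v$, returns $R_J^x$.
The procedure $\Eval$ receives a node $v$, a block $J\subseteq v$ and a source $\Phi$ for $v$, and
returns $q_J$.

\begin{framed}
\noindent $\Eval(v,J,\Phi)$:
\begin{enumerate}
\item If $v=J$, call $\Phi(J)$, apply Lemma~\ref{lem-ops}(b) and return the result.

\item If $J\subseteq v_0$, return $\Eval(v_0,J,\Phi)$.

\item Otherwise start with an empty table $\Delta$, stored as in Lemma~\ref{lem-table}.
      For each block $I\subseteq v_0$, obtain $q_I$ from $\Eval(v_0,I,\Phi)$. Holding $q_I$, call $\Phi(J')$ for each
      block $J'\subseteq v_1$ in turn, and add to $\Delta$ all $(m,\pi)$ with $m\in J'$ and
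      $\pi\in C_m(I)\setminus R_m^x$. Then discard $q_I$.

      If an update would make $|\Delta|$ exceed $|v|/k^3$, discard $\Delta$ and $q_I$ and go to 5.

\item Return $\Eval(v_1,J,\Phi')$. Here $\Phi'(J')$ calls $\Phi(J')$ and adds to the result the entries of
      $\Delta$ with indices in $J'$.

\item Return $\Eval(v_1,J,\Phi'')$. Here $\Phi''(J')$ calls $\Phi(J')$ and holds the resulting array.
      For each block $I\subseteq v_0$ it then calls $\Eval(v_0,I,\Phi)$ and adds $C_m(I)$ to each entry
      $m$ of the array. Finally it returns the array.
\end{enumerate}
\end{framed}

The procedure $\Block$ supplies the sources for whole segments.

\begin{framed}
\noindent $\Block(J)$:

\smallskip\noindent
If $J$ lies in the first segment, read $q_J$ from the prefix. Otherwise let $v=[x,x+L)$ be the segment
of $J$, and return $\Eval(v,J,\Phi_v)$.

\smallskip\noindent
Here $\Phi_v(J')$ starts with an array of empty sets over $J'$. For each ordered pair of blocks
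$I,I'\subseteq[0,x)$, it calls $\Block(I)$, holds the result, and calls $\Block(I')$. It then adds to each
entry $m$ the pairs $(q_i,q_j)$ with $i\in I$, $j\in I'$ and $i+j=m$. Finally it returns the array.
\end{framed}

\begin{lemma}\label{lem-correct}
$\Eval(v,J,\Phi)$ and $\Block(J)$ return $q_J$. A call of $\Eval$ executes instruction 4 only if $v$ is light,
and instruction 5 only if $v$ is heavy.
\end{lemma}
\begin{proof}
For $\Eval$ we use induction on the height of $v$. In instruction 1, Lemma~\ref{lem-ops}(b) applies because
$x\geq L\geq b$. Since $v$ and $v_0$ have the same left end, $\Phi$ is also a source for $v_0$.
By~(\ref{eq-cross}), the table in instruction 3 increases to $\Delta_v$ unless it is discarded, so it is
discarded exactly when $v$ is heavy. Again by~(\ref{eq-cross}), both $\Phi'$ and $\Phi''$ are sources for $v_1$.

For $\Block$ we use induction on the segment. The procedure $\Phi_v$ calls $\Block$ only on earlier segments,
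and it is a source for $v$ by the definition of $R_m^x$.
\end{proof}

We divide the memory into the prefix, a {\em scratch area} and a {\em stack}. The scratch area has $O(kL)$ bits.
It is used to apply Lemma~\ref{lem-ops}, to decode and update a table, and to hand a returned array to the
caller. Nothing is kept there during a call, so all calls share it. Each pending call has a record on the stack.
The record contains control information, together with the table and the arrays that the call holds while it
waits. We refer to these tables and arrays as {\em stack data}. An array over a block takes at most $kb$ bits.

\begin{lemma}\label{lem-space}
Consider a call $\Eval(v,J,\Phi)$ and all calls descending from it, except for the calls of $\Phi$ and their
descendants. At every moment, their stack data take at most
$$S(v)=4|v|/k+(2\,\wdt(v)-1)\,kb$$
bits.
\end{lemma}
\begin{proof}
We use induction on the height of $v$. Instruction 1 holds no stack data, and instruction 2 is covered by
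$S(v_0)\leq S(v)$.

During instruction 3 the call holds a table of at most $2|v|/k$ bits. In addition, either a call of $\Eval$
on $v_0$ is pending, or the call holds the single array $q_I$. Since $kb\leq S(v_0)$, the total is at most
$$2|v|/k+S(v_0)=4|v|/k+(2\,\wdt(v_0)-1)\,kb\leq S(v).$$
During instruction 4 the call holds the table, and $\Phi'$ holds nothing while it waits for $\Phi$.
The total is at most $2|v|/k+S(v_1)\leq S(v)$.

During instruction 5 there is no table and $v$ is heavy. The call on $v_1$, without its calls of $\Phi''$,
accounts for at most $S(v_1)$ bits. At most one call of this $\Phi''$ is pending at any moment, because
$\Phi''$ invokes only $\Phi$ and $\Eval(v_0,\cdot,\Phi)$, which have no access to it. That call holds one
array, and its pending call on $v_0$ accounts for at most $S(v_0)$ bits. The total is at most
$$S(v_1)+kb+S(v_0)=4|v|/k+(2\,\wdt(v_0)+2\,\wdt(v_1)-1)\,kb=S(v).\qedhere$$
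\end{proof}

By a {\em step} we mean a call, a return, or one creation or update of an array or a table.

\begin{lemma}\label{lem-steps}
A call of $\Block$ makes $O_k(1)$ steps in total.
\end{lemma}
\begin{proof}
Let $t(v)\geq1$ be the largest number of steps of $\Eval(v,J,\Phi)$, over all $J$, when a call of $\Phi$
counts as one step. For a block, $t(v)=O(1)$. For an inner node, instruction 3 takes $O(h\,t(v_0)+h^2)$ steps,
and each call of $\Phi'$ or $\Phi''$ takes $O(h\,t(v_0))$ steps. Hence $t(v)\leq ch^2\,t(v_0)\,t(v_1)$ for an
absolute constant $c$. A segment has fewer than $2h$ nodes, so for $c$ large enough it satisfies
$t(v)\leq(ch^2)^{2h}$.

A call of $\Phi_v$ makes $O(s^2h^2)$ steps of its own, including its calls of $\Block$ on earlier segments.
Passing to the next segment therefore multiplies the bound by $O(s^2h^2(ch^2)^{2h})$. There are $s$ segments,
and $s$ and $h$ depend only on $k$.
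\end{proof}

We can now state the main algorithmic result.

\begin{theorem}\label{thm-eval}
There is a machine that, given a recurrence $(Q,\delta)$, an integer $k\geq\max\{2,|Q|^2\}$ and an integer
$n\geq k^32^{k^7}$, writes $q_1,\ldots,q_n$ in this order on a write-only tape, in time $O_k(n\log^7n)$ and space
$O(n/k)+O_k(\log n)$.
\end{theorem}
\begin{proof}
The machine computes the prefix by Lemma~\ref{lem-ops}(c). It then calls $\Block$ on the blocks from left to
right and outputs the states with indices up to $n$. The output is correct by Lemma~\ref{lem-correct}.

By Lemmas~\ref{lem-width} and~\ref{lem-space}, every segment $v$ other than the first satisfies
$$S(v)\leq 4L/k+2(h/k^2)\,kb=6L/k.$$
At most one call of a given $\Phi_v$ is pending at any moment. It holds two arrays, of $2kb\leq 2L/k$ bits
together, and waits for at most one call of $\Block$ on an earlier segment. By induction on the segment, all
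stack data together take at most $s\cdot 8L/k=8kL$ bits. The prefix and the scratch area take $O(kL)$ bits as
well, and $kL\leq 2n/k$ by~(\ref{eq-param}).

The control information in a record consists of a constant number of indices and loop counters, and of a
source. A source is represented by the position of the record that created it. By Lemma~\ref{lem-steps} there
are $O_k(1)$ records, so this information takes $O_k(\log n)$ bits in all. This proves the space bound.

The whole computation has $O_k(1)$ steps. To perform one, the machine scans the stack and copies the operands to
the scratch area. It applies Lemmas~\ref{lem-ops} and~\ref{lem-table} a constant number of times, with lengths
at most $L$, and then rewrites the stack. The scanning, copying and entrywise operations take time $O_k(n)$,
and the rest takes time $O_k(n\log^7n)$.
\end{proof}

A tower of fixed height in $\log^*n$ is $O(\log^{(r)}n)$ for every fixed $r$. So we may take $k=\log^*n$ for
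all large $n$, and Proposition~\ref{prop-rec} gives the following.

\begin{corollary}\label{cor-parse}
Every definable one-letter language is recognized by a machine that runs in time $O(n\log^8n)$ and space
$O(n/\log^*n)$.
\end{corollary}

\section{The Non-Definability Theorem}\label{sec-main}
The constant in the leading space term of Theorem~\ref{thm-eval} does not depend on the recurrence.
One machine can therefore follow more and more grammars as its input grows. It will choose each answer so as
to cancel its correlation with all of them.

\begin{theorem}\label{thm-main}
There is a language $D\subseteq a^+$ with the following properties:
\begin{enumerate}
\item[(a)] $D$ is recognized by a deterministic multitape machine in time $O(n\log^8n)$ and space $o(n)$.
\item[(b)] For every definable language $K$, the number of $m\in[1,n]$ such that $D$ and $K$ agree on $a^m$
      is $n/2+O(\sqrt{n\log^*n})$, with a constant depending on $K$.
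\end{enumerate}
In particular, $D$ is not generated by any Boolean or conjunctive grammar.
\end{theorem}
\begin{proof}
List all triples $(Q,\delta,F)$, where $(Q,\delta)$ is a recurrence with $Q=\{1,\ldots,|Q|\}$ and $F\subseteq Q$.
Order them by the number of states and then lexicographically. The $e$-th triple has at most $e$ states.
Let $\sigma_e(m)$ be $1$ if $m$ belongs to the recurrent set that it defines, and $-1$ otherwise.

We define signs $d_m\in\{1,-1\}$ separately on each interval $[2^j,2^{j+1})$, $j\geq0$. Put
$E_j=\max\{1,\log^*j\}$, and for $m$ in this interval let $\sigma(m)$ be the vector
$(\sigma_1(m),\ldots,\sigma_{E_j}(m))$. Start with the zero vector $U$ and treat the indices $m$ in increasing
order. Set $d_m=1$ if the inner product $\langle U,\sigma(m)\rangle$ is at most $0$, and $d_m=-1$ otherwise.
Then replace $U$ with $U+d_m\sigma(m)$. We define $D=\{a^m:d_m=1\}$.

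{\em Proof of (b).} The choice of $d_m$ ensures that
$$\|U+d_m\sigma(m)\|^2=\|U\|^2+2d_m\langle U,\sigma(m)\rangle+E_j\leq\|U\|^2+E_j.$$
Throughout the $j$-th interval, every coordinate of $U$ therefore has absolute value at most $\sqrt{2^jE_j}$.
By Proposition~\ref{prop-rec}, there is an $e$ such that $\sigma_e(m)=1$ iff $a^m\in K$. We have $e\leq E_j$ for
all but finitely many $j$. Hence, for a constant $c_e$,
$$\Bigl|\sum_{m=1}^n d_m\sigma_e(m)\Bigr|\ \leq\ c_e+\sum_{j\leq\log n}\sqrt{2^jE_j}\ =\ c_e+O(\sqrt{n\log^*n}).$$
The sum on the left is the number of agreements minus the number of disagreements.

{\em Proof of (a).} On input $a^n$, compute $j=\lfloor\log n\rfloor$ and $E=E_j$. Form the product of the first
$E$ recurrences. Its states are tuples, and its function projects a set of pairs of tuples to each component
and applies the function of that component. Its $m$-th state is the tuple of the $m$-th states of the factors,
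so it determines $\sigma(m)$.

The product has at most $E!$ states. Put $k=\max\{2,(E!)^2\}$. The product can be constructed in time $O_k(1)$.
Since $E\leq\max\{1,\log^*n\}$, every factor $O_k(1)$ is $O(\log^{(r)}n)$ for each fixed $r$. In particular
$n\geq k^32^{k^7}$ for all but finitely many $n$, and we store the answers for the exceptions in the finite control.

Run the machine of Theorem~\ref{thm-eval} on the product. Instead of writing down its output, use the states with
indices $m\in[2^j,n]$, as they appear, to compute $d_m$ and update $U$. This needs $O_k(\log n)$ extra space and
$O_k(\log n)$ time per state. Accept iff $d_n=1$. The time is $O_k(n\log^7n)=O(n\log^8n)$. The space is
$O(n/k)+O_k(\log n)$, which is $o(n)$ because $k$ tends to infinity with $n$.
\end{proof}

The machine in (a) is a deterministic multitape linear bounded automaton running in time $O(n^2)$, as the question
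in the introduction requires. With a single tape we obtain slightly less.

\begin{proposition}\label{prop-onetape}
The language $D$ is recognized by a deterministic one-tape linear bounded automaton whose running time is
$O(n^2\log^{(r)}n)$ for every fixed $r$.
\end{proposition}
\begin{proof}
It suffices to carry out the above computation on one tape in time $O_k(n^2)$ and space $O(n)$. The initial
computation of the parameters takes time $O_k(n\log^{O(1)}n)$.

There are $O_k(1)$ steps. Apart from the operations of Lemma~\ref{lem-ops}, each step takes multitape time $O_k(n)$ on
$O(n)$ cells, and thus time $O_k(n^2)$ under the usual simulation by tracks. Each of the at most $n$ updates of $U$
takes time $O_k(n)$, including the trips between the current state and $U$.

We implement the operations of Lemma~\ref{lem-ops} directly. For (a), place $q_I$ on one track and the reversal of
$q_{I'}$ on another. For a suitable offset, the entries facing each other are exactly those whose indices add up to
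$m$. So one output set takes $O_k(1)$ sweeps, after which we shift one track by an entry and pass to $m+1$. For (b),
use $R_m=R_m^x\cup C_m([x,m))$ in the same way, with the reversal of $q_{[1,\ell)}$ on the second track, and append
$q_m$ to the first track as soon as it is known. Operation (c) reduces to these two as before. All three take time
$O_k(\ell^2)$ and space $O(k\ell)+O_k(1)$.
\end{proof}

\section{Related Work}\label{sec-related}
The semantics used here comes from~\cite{RW05,ER15}. Its application to grammars is due to \'Esik and
Rondogiannis~\cite{ER14}, and the theory was later simplified and extended in~\cite{CCR20}. Lemma~\ref{lem-local} is
close to properties of the parametrized fixed point studied by \'Esik~\cite{Esi15}. We make no claim of novelty for
the reduction of Boolean grammars to recurrences, which underlies the usual parsers.

Combinatorial methods for proving non-definability exist for restricted grammars. Terrier's counting
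argument~\cite{Ter95} applies to one-way real-time cellular automata, and hence to linear conjunctive grammars.
Okhotin and Rondogiannis~\cite{ORo12} treat one-letter conjunctive grammars with a single nonterminal. For parsing
expression grammars, another formalism with negation, Kim and Park~\cite{KP26} obtain separations from cell-probe
lower bounds. These results do not cover general conjunctive or Boolean grammars.

The closest earlier result is the one-letter parser of Okhotin and Reitwie{\ss}ner~\cite{ORe12}. Diagonalizing against
it gives a non-definable language of near-linear time, but the space bound obtained is superlinear. On the other hand,
Williams~\cite{Wil25}, building on Cook and Mertz~\cite{CM24}, simulates time $t$ in space $O(\sqrt{t\log t})$; see
also~\cite{Sha25}. Applied to the same parser, this gives sublinear space and thus non-definable languages of linear
space. However, the simulation takes time exponential in a power of $n$. The point of Theorem~\ref{thm-eval} is that
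it meets both bounds at once.

The choice between storing a cut and recomputing across it is the idea of Hopcroft, Paul and Valiant~\cite{HPV77},
whose cost in time was analyzed by Lengauer and Tarjan~\cite{LT82}. Their results concern graphs of bounded in-degree,
whereas in a recurrence every block depends on all earlier blocks. Nor can we apply them to the fast parser as a whole,
because they save at most one logarithm and the parser loses several. Our replacement for bounded in-degree is the
disjointness of the sets $\Delta_v$, which holds because a pair enters $R_m^x$ only once as $x$ grows.

Finally, the greedy choice of signs in Theorem~\ref{thm-main} is a standard device for balancing vectors~\cite{Spe77}.
Languages that look random to a smaller complexity class were constructed, for example, by Wilber~\cite{Wil83}.

\section{Conclusions}\label{sec-concl}
We have shown that least fixed points of grammars with negation fail to define, or even to approximate, a language of
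near-linear time and sublinear space. The same holds at the finite levels of systems with arbitrary admissible
connectives. The proof uses one property of concatenation, namely that repeated witnesses add no information.

Several questions remain. We do not know whether the iterated logarithm in Proposition~\ref{prop-onetape} can be removed.
It would disappear if some language of linear multitape time were shown to be non-definable. Our argument does not apply
when concatenation counts splits, for instance modulo two, because the sets $R_m^x$ are then replaced by quantities
that can change many times. It also treats conjunctive and Boolean grammars alike, so it leaves open whether negation
increases the class of generated languages.

\end{document}
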